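\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\cTr}[2]{\overline{T}_{#1,#2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eb}{\overline{e}}
\newcommand{\eps}{\varepsilon}

\title{Linear Stability for $(n,k,t)$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph on $n$ vertices is an $(n,k,t)$-graph if any $k$ of its vertices include $t$ that are pairwise adjacent. Baumann and Briggs showed that the $(n,k,t)$-graphs with independence number $r$ and fewest edges are disjoint unions of cliques, and asked whether this is stable. We show that it is, with absolute constants. If such a graph has $q$ edges more than the minimum, then after adding at most $10q/3$ edges its vertices can be partitioned into at most $r$ cliques. Moreover, $43q$ edits turn it into a disjoint union of $r$ cliques that is still an $(n,k,t)$-graph. When $t\le3$, $k\le 2t-2$, $k=n$ or $n\ge4k^2$, we lower $10q/3$ to $q$, which is best possible.
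\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, $n\ge k\ge t$ and $r$ are positive integers, and $q$ is a nonnegative integer. We write $e(G)$ for the number of edges of $G$ and $\alpha(G)$ for its independence number.

\begin{definition}
An \emph{$(n,k,t)$-graph} is an $n$-vertex graph in which each set of $k$ vertices contains a $K_t$. It is an \emph{$(n,k,t,r)$-graph} if its independence number is $r$. We let $m(n,k,t,r)$ be the least number of edges in an $(n,k,t,r)$-graph.
\end{definition}

The following generalization of Tur\'an's Theorem settled two conjectures of Hoffman, Johnson and McDonald \cite{HJM}.

\begin{theorem}[Baumann and Briggs \cite{BB}]\label{bb}
An $(n,k,t,r)$-graph with exactly $m(n,k,t,r)$ edges is a disjoint union of cliques.
\end{theorem}

Theorem \ref{bb} says nothing about a graph with even one more edge. With F\"uredi's stability theorem \cite{Furedi} as a model, its authors raised the next question.

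\begin{question}[{\cite[Section 4]{BB}}]\label{question}
Let $G$ be an $(n,k,t,r)$-graph with at most $m(n,k,t,r)+q$ edges. Is there a bound $f(q)$, independent of $n$, on the number of edges that must be added to $G$ so that its vertices can be partitioned into at most $r$ cliques? If so, must $f$ depend on $k$ or $t$?
\end{question}

We show that $f$ exists, is linear, and depends on none of $n,k,t,r$. We also find a nearby disjoint union of cliques that retains all four parameters.

\begin{theorem}\label{stability}
Let $G$ be an $(n,k,t,r)$-graph with at most $m(n,k,t,r)+q$ edges.
\begin{enumerate}[a)]
\item After adding at most $10q/3$ edges to $G$, its vertices can be partitioned into at most $r$ cliques.
\item By adding at most $21q$ edges and deleting at most $22q$ edges, $G$ can be turned into an $(n,k,t,r)$-graph that is a disjoint union of cliques.
\end{enumerate}
\end{theorem}

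Theorem \ref{bb} is the case $q=0$ of part (b). We deduce Theorem \ref{stability} from a statement about arbitrary graphs (Theorem \ref{mainthm}), which shows that the same edits work for all $k$ and $t$ at once.

For every $q$, some graphs need $q$ added edges (Example \ref{sharp}). We prove that this many suffice in several ranges, one of which covers every fixed $k$ and $t$ once $n$ is large.

\begin{theorem}\label{exact}
If $t\le3$, or $k\le2t-2$, or $k=n$, or $n\ge4k^2$, then Theorem \ref{stability}\,(a) holds with $q$ in place of $10q/3$.
\end{theorem}

Outside these ranges we do not determine the best constant, which lies between $1$ and $10/3$.

F\"uredi's proof, read in the complement, repeatedly removes the closed neighborhood of a vertex of minimum degree and completes it to a clique. For $t\ge3$ this gives no linear bound. Take $q$ disjoint, very large cliques of equal size, and join a new vertex to one vertex of each. The result is an $(n,q(t-1)+2,t,q+1)$-graph with $q$ edges more than the minimum, yet the very first step adds $\binom q2$ edges. We will instead choose the vertices at random, and control the outcome with an extremal coloring.

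\section{Previous Results}

We use $G+H$ for a disjoint union and $\cTr{N}{p}$ for the disjoint union of $p$ cliques, of sizes as equal as possible, on $N$ vertices. Put $\tau(N,p)=e(\cTr Np)$. This is the minimum of $\sum\binom{x_a}2$ over nonnegative integers $x_1,\dots,x_p$ with sum $N$. For a vertex set $X$, let $e(X)$ and $\eb(X)$ count its adjacent and nonadjacent pairs. The \emph{cost} of a vertex partition is the sum of $\eb(X)$ over its parts, so Question \ref{question} asks for a cheap partition into at most $r$ parts. For graphs $G,\Gamma$ on one vertex set, $|G\setminus\Gamma|$ is the number of edges of $G$ that are not in $\Gamma$.

Let $\alpha_j(G)$ be the largest size of a vertex set containing no $K_{j+1}$. Thus $\alpha_1=\alpha$, and an $n$-vertex graph is an $(n,k,t)$-graph exactly when $\alpha_{t-1}\le k-1$. We often use the following count (see \cite[Section 3]{BB}).

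\begin{observation}\label{feasible}
A disjoint union of $r$ nonempty cliques, with sizes $x_1,\dots,x_r$ summing to $n$, is an $(n,k,t,r)$-graph if and only if $\sum_a\min(x_a,t-1)\le k-1$.
\end{observation}

The closest earlier result is this one, stated here for complements.

\begin{theorem}[F\"uredi \cite{Furedi}]\label{furedi}
An $n$-vertex graph $G$ with $\alpha(G)\le r$ has a partition into at most $r$ parts of cost at most $e(G)-\tau(n,r)$.
\end{theorem}

If $(t-1)r\le k-1$, which always holds for $t\le2$, then $\cTr nr$ is an $(n,k,t,r)$-graph, and Theorem \ref{furedi} answers Question \ref{question} with $f(q)=q$. Otherwise $m(n,k,t,r)-\tau(n,r)$ can be of order $n^2$, and Theorem \ref{furedi} gives no bound in terms of $q$.

Before \cite{BB}, the conjectures of \cite{HJM} had been proved for $k\le2t-2$ by Noble, Johnson, Hoffman and McDonald. We need the following result of theirs, in the form quoted in \cite[Section 4]{BB}.

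\begin{theorem}[\cite{NJHM}]\label{noble}
If $t\ge3$ and $k\le2t-2$, then every $(n,k,t)$-graph contains $K_{n-k+t}$.
\end{theorem}

More recently, Bodn\'ar and Pikhurko \cite{BP} studied the minimum number of larger cliques in $(n,k,t)$-graphs. For a number of cases, with $k$ and $t$ fixed, they described the near-extremal graphs up to $o(n^2)$ edits. We know of no earlier answer to Question \ref{question} beyond the range of Theorem \ref{furedi}.

The next example shows that $f(q)\ge q$ for every $t\ge3$, and that for each $q$ this lower bound persists for arbitrarily large $n$ with $k$ and $t$ fixed.

\begin{example}\label{sharp}
Let $t\ge3$, $k=5q+t$ and $r=2q+1$, and suppose that $n=k$ or $t\ge3q+3$. Then $G=qC_5+K_{n-5q}$ is an $(n,k,t,r)$-graph. It takes $3q+1$ cliques to partition $V(G)$, and one new edge lowers this number by at most one. So at least $q$ edges must be added.

It remains to check that $e(G)\le m(n,k,t,r)+q$. By Theorem \ref{bb}, the minimum is attained by a disjoint union of $r$ cliques, and we claim that the largest has size $N\ge n-5q$. For $n=k$ this is clear. For $t\ge3q+3$, Observation \ref{feasible} allows only one clique of size at least $t-1$, and then at most $5q$ vertices outside it. Applying $\binom x2\ge2x-3$ to the other $2q$ cliques gives
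\[
m(n,k,t,r)\ge\binom N2+2(n-N)-6q\ge\binom{n-5q}2+4q=e(G)-q.
\]
\end{example}

\section{The Proofs}

We first prove four lemmas and the general theorem, and then turn to the sharp constant.

Our partitions come from the \emph{pivot process} of Ailon, Charikar and Newman \cite{ACN}, which runs on a graph $F$ as follows. Start with $U=V(F)$. While $U\ne\emptyset$, choose a \emph{pivot} $p\in U$ uniformly at random, declare $R=N_F[p]\cap U$ to be a part, and remove $R$ from $U$. The pivots are independent in $F$, so there are at most $\alpha(F)$ parts. Let $p_R$ be the pivot of the part $R$, and let $U_u$ be the set $U$ at the start of the step that removes the vertex $u$. Part (a) below is the analysis from \cite{ACN}. Part (b) is a weighted form of the double count behind the Caro--Wei bound.

\begin{lemma}\label{pivot}
Let $\Gamma$ be the disjoint union of cliques on the parts produced by the pivot process on $F$.
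\begin{enumerate}[a)]
\item There are numbers $\pi(T)\in[0,1/3]$, indexed by the induced three-vertex paths $T$ of $F$, such that $\sum_{T\ni e}\pi(T)\le1$ for each edge $e$, and
\[
\E|\Gamma\setminus F|=\sum_T\pi(T),\qquad \E|F\setminus\Gamma|=2\sum_T\pi(T).
\]
In particular, $\E\,e(\Gamma)=e(F)-\E|\Gamma\setminus F|$.
\item For every real function $g(u,U)$,
\[
\E\sum_R|R|\,g(p_R,U_{p_R})=\E\sum_{u\in V(F)}g(u,U_u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $y$ of $T$, consider the event that $y$ becomes a pivot while all of $T$ lies in $U$. These three events are disjoint and equally likely. Let $\pi(T)$ be their common probability.

Two nonadjacent vertices share a part exactly when such an event occurs for a path having them as its ends, with $y$ its center. An edge $e$ is split between parts exactly when such an event occurs for a path containing $e$, with $y$ the vertex outside $e$. For a given pair, at most one of these events occurs. Hence $e$ is split with probability $\sum_{T\ni e}\pi(T)$, and (a) follows because each $T$ has two edges.

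For (b), condition on the set $U$ at the start of a step. A vertex $u\in U$ is removed in this step with probability $|N_F[u]\cap U|/|U|$. So the step contributes $|U|^{-1}\sum_{u\in U}|N_F[u]\cap U|\,g(u,U)$ to each side in expectation.
\end{proof}

The induction in \cite{BB} removes maximum independent sets one at a time. We do the same, but break ties as favorably as possible.

\begin{definition}
A proper coloring of $G$ with classes $S_1,S_2,\dots$ is \emph{optimal} if the sequence $(|S_1|,|S_2|,\dots)$ is lexicographically largest. Write $\mu_j=|S_j|$, so that $\alpha(G)=\mu_1\ge\mu_2\ge\cdots$. Let $G^*$ be the disjoint union of $\mu_1$ cliques whose $a$th clique has size $|\{j:\mu_j\ge a\}|$, and put $q_0=e(G)-e(G^*)$.
\end{definition}

Note that $e(G^*)=\sum_{j<l}\mu_l$. Also $\alpha(G^*)=\alpha(G)$, and
\begin{equation}\label{dominate}
\alpha_j(G^*)=\mu_1+\dots+\mu_j\le\alpha_j(G)\qquad\text{for every }j.
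\end{equation}

Fix an optimal coloring. A \emph{chain} is a connected component $B$ of $G[S_j\cup S_l]$ for a specified pair $j<l$; these are the usual Kempe chains. Put
\[
B^-=V(B)\cap S_j,\qquad B^+=V(B)\cap S_l,\qquad \eps(B)=e(B)-|B^+|.
\]
Exchanging the two colors on $B$ gives a proper coloring, so $|B^-|\ge|B^+|$. In particular,
\begin{itemize}
\item[$(\ast)$] in any optimal coloring, a vertex of color $l$ has a neighbor of each color $j<l$.
\end{itemize}
Call a chain \emph{dirty} if it has at least two edges, and call an edge \emph{clean} if it is a chain by itself. Each end of a clean edge is the only neighbor of the other end in its color class. Exchanging the colors of the two ends gives another optimal coloring.

\begin{lemma}\label{chains}
Every chain has $\eps(B)\ge|B^-|-1\ge0$, and $\sum_B\eps(B)=q_0$. A chain is dirty if and only if $\eps(B)\ge1$, and then
\[
|B^+|\le|B^-|\le2\eps(B)\qquad\text{and}\qquad e(B)\le3\eps(B).
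\]
\end{lemma}

\begin{proof}
Connectivity gives $e(B)\ge|B^-|+|B^+|-1$, which is the first claim. Summing $\eps(B)$ over all chains gives $e(G)-\sum_{j<l}\mu_l=q_0$. A chain that is not dirty is a single edge or a single vertex of $S_j$, so it has $\eps(B)=0$. A dirty chain has $|B^-|\ge2$. Hence $\eps(B)\ge1$ and $|B^-|\le\eps(B)+1\le2\eps(B)$. Finally, $e(B)=|B^+|+\eps(B)$.
\end{proof}

So at most $3q_0$ edges are not clean. It remains to control the induced paths that avoid them. A \emph{wedge} is an induced path $xvz$ of $G$ in which both edges are clean. Its three vertices have different colors.

\begin{lemma}\label{center}
If $xvz$ is a wedge, then $v$ has a larger color than $z$ and than every other vertex joined to $z$ by a clean edge. The same holds for $x$.
\end{lemma}

\begin{proof}
Let $z\in S_l$ and $v\in S_h$. Exchange the colors of $x$ and $v$. Now $z$ has no neighbor of color $h$, so we may give it color $h$. This raises $\mu_h$ by one and lowers $\mu_l$ by one, and optimality forces $h>l$.

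Suppose also that $zv'$ is clean, where $v'\in S_{h'}$ and $h'>h$. After the recoloring above, $v'$ has no neighbor of color $l$, so we may give it color $l$. The net effect is to raise $\mu_h$ and lower $\mu_{h'}$, a contradiction. The statement for $x$ is symmetric.
\end{proof}

\begin{lemma}\label{wedges}
Let $B$ be a chain of $G[S_j\cup S_l]$, where $j<l$. At most $\eps(B)$ wedges $xvz$ have $x\in S_j$ and $z\in B^+$. Consequently, $G$ has at most $q_0$ wedges.
\end{lemma}

\begin{proof}
By Lemma \ref{center}, either end of such a wedge determines its center, and hence its other end. So these wedges have pairwise disjoint pairs of ends, and there are at most $|B^+|$ of them. Suppose that there are more than $\eps(B)$. Since $\eps(B)\ge|B^-|-1\ge|B^+|-1$, it follows that $|B^-|=|B^+|$, that $B$ is a tree, and that there are exactly $|B^+|$ such wedges.

Each of them has $x\in B^-$. Otherwise, exchange the colors on $B$, which keeps the coloring optimal. The only neighbors of $v$ in $S_j\cup S_l$ are $x$ and $z$, and both now have color $j$. As the color of $v$ exceeds $l$, this contradicts $(\ast)$. Therefore every vertex of $B^-$ is an end of one of our wedges.

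The degrees in $B$ of the vertices of $B^+$ sum to $2|B^+|-1$, so some $z'\in B^+$ is a leaf. Its neighbor $x$ in $B$ lies in one of our wedges $xvz$. Then $z'\ne z$, so $z'$ is not adjacent to $v$. In the original coloring, exchange the colors of $x$ and $v$. Now $z'$ has no neighbor of color $j$, again contradicting $(\ast)$.
\end{proof}

We can now prove the general statement, in which $k$ and $t$ do not appear.

\begin{theorem}\label{mainthm}
Let $G$ be any graph, with $G^*$ and $q_0$ as above.
\begin{enumerate}[a)]
\item $G$ has a partition into at most $\alpha(G)$ parts of cost at most $10q_0/3$.
\item There is a copy $\Gamma$ of $G^*$ on $V(G)$ with $|\Gamma\setminus G|\le21q_0$ and $|G\setminus\Gamma|\le22q_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), run the pivot process on $G$. By Lemma \ref{pivot}\,(a), the expected cost is $\sum_T\pi(T)$. Every $T$ is a wedge or contains an edge that is not clean. Each of the at most $3q_0$ edges that are not clean accounts for at most $1$ in this sum, and each of the at most $q_0$ wedges accounts for at most $1/3$. So some outcome has cost at most $10q_0/3$.

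For (b), let $F$ be the spanning subgraph formed by the clean edges. Run the pivot process on $F$, and let $\Gamma'$ be the resulting disjoint union of cliques. No part contains two vertices of the same color. We will show that the parts have few gaps in their color sets, and then fill those gaps.

A nonedge of $G$ inside a part forms a wedge with the pivot, so
\begin{equation}\label{first}
|\Gamma'\setminus G|\le q_0.
\end{equation}
Next, let $xz$ be an edge of $\Gamma'$ but not of $F$, with $x\in S_j$, $z\in S_l$ and $j<l$. Either $xz$ is an edge of $G$ that is not clean, or $x$ and $z$ are the ends of a wedge. In both cases the chain of $G[S_j\cup S_l]$ through $z$ is dirty, the second by Lemmas \ref{chains} and \ref{wedges}. Since $z$ and $j$ determine $x$, we get
\[
|\Gamma'\setminus F|\le\sum_{B\text{ dirty}}|B^+|\le2q_0.
\]
This same sum equals $e(G^*)-e(F)$. Lemma \ref{pivot}\,(a) therefore gives
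\begin{equation}\label{second}
\E|F\setminus\Gamma'|\le4q_0\qquad\text{and}\qquad e(G^*)-\E\,e(\Gamma')\le4q_0.
\end{equation}

A \emph{gap} of a part $R$ is a color $j\le|R|$ that does not occur in $R$. Let $h(R)$ be the number of gaps, which is also the number of vertices in $R$ with color greater than $|R|$. If $j$ is a gap, then some $w\in R$ has color greater than $j$, and we claim that $p=p_R$ has a neighbor in $S_j$. If $w=p$ this is $(\ast)$. Otherwise it is $(\ast)$ applied after exchanging the colors of $p$ and $w$, which leaves $S_j$ unchanged. So either $p$ lies in a dirty chain involving color $j$, or $p$ has a neighbor in $F$ of color $j$ that was removed earlier. Writing $\rho(u)$ for the number of dirty chains through $u$, we conclude that
\[
h(R)\le\rho(p)+|N_F(p)\setminus U_p|.
\]
Now $\sum_u\rho(u)\le4q_0$ by Lemma \ref{chains}, and $\sum_u|N_F(u)\setminus U_u|=|F\setminus\Gamma'|$. Hence Lemma \ref{pivot}\,(b) and \eqref{second} yield
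\begin{equation}\label{third}
\E\sum_R|R|\,h(R)\le8q_0.
\end{equation}

List the parts as $R_1,R_2,\dots$ in nonincreasing order of size. For each color $j$, exactly $\mu_j$ parts contain that color. Move the vertices of color $j$ lying outside $R_1,\dots,R_{\mu_j}$ into those of $R_1,\dots,R_{\mu_j}$ that lack it, one to each. After doing this for all colors, the new parts are the cliques of a copy $\Gamma$ of $G^*$.

Below, $R_a$ still denotes the original part. Moving a vertex of color $j$ from $R_a$ to $R_{a'}$ destroys fewer than $|R_a|$ edges of $\Gamma'$, and $|R_a|\le|R_{a'}|$. If $j>|R_a|$, the vertex is one of the $h(R_a)$ vertices of $R_a$ whose color exceeds $|R_a|$. If $j\le|R_a|$, it fills one of the $h(R_{a'})$ gaps of $R_{a'}$. Thus $|\Gamma'\setminus\Gamma|\le2\sum_R|R|\,h(R)$. Finally,
\[
|\Gamma\setminus G|\le|\Gamma\setminus\Gamma'|+|\Gamma'\setminus G|
=\bigl(e(G^*)-e(\Gamma')\bigr)+|\Gamma'\setminus\Gamma|+|\Gamma'\setminus G|.
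\]
By \eqref{first}, \eqref{second} and \eqref{third}, the right side has expectation at most $4q_0+16q_0+q_0$. Choose an outcome with $|\Gamma\setminus G|\le21q_0$, and note that $|G\setminus\Gamma|=|\Gamma\setminus G|+q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
By \eqref{dominate}, $G^*$ is an $(n,k,t,r)$-graph. So $e(G^*)\ge m(n,k,t,r)$ and $q_0\le q$. Apply Theorem \ref{mainthm}.
\end{proof}

The sharp constant needs one more lemma, in which $\alpha_j=\alpha_j(G)$. Its proof uses F\"uredi's degree count, but takes only part of a neighborhood at some steps. The edges to the neighbors left behind are saved and counted later.

\begin{lemma}\label{rows}
Let $i\ge1$, let $W$ be a $K_{i+1}$-free vertex set of size $\alpha_i$, and let $H=V(G)\setminus W$. There are a set $J\subseteq H$, each of whose vertices is labelled \emph{tight} or \emph{loose}, and a partition of $H$ into sets $V_v\ni v$ for $v\in J$, such that:
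\begin{enumerate}[a)]
\item $|J|\le\alpha_{i+1}-\alpha_i$;
\item the tight vertices are pairwise nonadjacent, and for tight $v$ the sets $Q_v=N(v)\cap W$ are pairwise disjoint $i$-cliques, with $Q_v$ completely joined to $V_v$;
\item $\displaystyle e(G)\ge e(W)+i|H|+\sum_{v\in J}\left(\binom{|V_v|}2+\eb(V_v)\right)+\sum_{v\text{ loose}}|V_v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximality of $W$, each vertex of $H$ has an $i$-clique among its neighbors in $W$. Start with $U=H$ and $J=\emptyset$. While $U\neq\emptyset$, choose $v\in U$ minimizing
\[
D(v)=|N(v)\cap(U\cup W\cup J)|,
\]
and let $w=|N(v)\cap(W\cup J)|$, so $w\ge i$.
\begin{itemize}
\item If $w=i$, then $v$ is tight and $Q_v$ is an $i$-clique. Let $V_v$ consist of the vertices of $N[v]\cap U$ that are adjacent to all of $Q_v$.
\item If $w>i$, then $v$ is loose. Let $V_v=N[v]\cap U$.
\end{itemize}
Then remove $V_v$ from $U$ and add $v$ to $J$.

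If two vertices of $J$ are adjacent, the earlier one must be tight and the later one loose. So the tight vertices are pairwise nonadjacent, and $J$ contains no triangle. A $K_{i+2}$ in $W\cup J$ would therefore consist of a tight $v$, the clique $Q_v$, and a later $v'\in J$. But then $v'$ would have been put in $V_v$. Hence $W\cup J$ is $K_{i+2}$-free, which proves (a). If $a\in Q_v\cap Q_{v'}$ for distinct tight $v,v'$, then $(W\setminus\{a\})\cup\{v,v'\}$ is $K_{i+1}$-free and larger than $W$. This completes (b).

For (c), at the step that chooses $v$, count the edges with one end in $V_v$ and the other in $U\cup W\cup J$, except the $y$ edges from $v$ to $U\setminus V_v$. No edge is counted at two steps, since $v$ is the only vertex of $V_v$ that remains in $U\cup W\cup J$ afterwards. No edge inside $W$ is counted. With $x=|V_v|$ we have $D(v)=x-1+y+w$, so the number counted at this step is
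\[
\sum_{u\in V_v}D(u)-e(V_v)-y\ge x(x-1+y+w)-e(V_v)-y\ge\binom x2+\eb(V_v)+wx.
\]
Summing over the steps gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
It suffices to find an $(n,k,t,r)$-graph $\Gamma_0$, and a partition of $V(G)$ into at most $r$ parts, with
\begin{equation}\label{goal}
e(G)-\text{cost}\ge e(\Gamma_0).
\end{equation}
Put $s=t-1$. If $sr\le k-1$, apply Theorem \ref{furedi} with $\Gamma_0=\cTr nr$. So assume $k-1<sr$, which implies $s\ge2$ and $r\ge2$.

\medskip
\noindent\emph{Case 1: $k\le2t-2$ or $k=n$.}
Here $G$ has a clique $C$ of size $L=n-k+t$, by Theorem \ref{noble} or by definition. Put $z=k-t$ and $\ell=\lfloor z/(r-1)\rfloor$. Then $r-1\le z$ and $\ell<s<L$, and $\Gamma_0=K_L+\cTr z{r-1}$ is an $(n,k,t,r)$-graph by Observation \ref{feasible}.

Let $c(u)=L$ for $u\in C$ and $c(u)=\ell$ otherwise, and run the pivot process on $G$. All integers $x,c$ satisfy $\binom x2\ge cx-\binom{c+1}2$. There are at most $r$ pivots, and at most one lies in $C$. So the two parts of Lemma \ref{pivot} give
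\begin{align*}
e(G)-\E(\text{cost})=\E\sum_R\binom{|R|}2
&\ge\sum_uc(u)-\E\sum_R\binom{c(p_R)+1}2\\
&\ge L^2+\ell z-\binom{L+1}2-(r-1)\binom{\ell+1}2.
\end{align*}
The last expression is $\binom L2+\tau(z,r-1)=e(\Gamma_0)$, so some outcome satisfies \eqref{goal}.

\medskip
\noindent\emph{Case 2: $t=3$.}
Apply Lemma \ref{rows} with $i=1$. Then $|W|=r$ and $|J|\le k-1-r<r$. Add to each tight $V_v$ the single vertex of $Q_v$, and add to each loose $V_v$ its own unused vertex of $W$. Leave the other vertices of $W$ as singletons. This partition has $r$ parts, and its cost is at most $\sum_v\eb(V_v)+\sum_{v\text{ loose}}|V_v|$.

Let $\Gamma_0$ be the disjoint union of cliques on these parts. It has $|H|+\sum_v\binom{|V_v|}2$ edges, so \eqref{goal} follows from Lemma \ref{rows}\,(c). It is an $(n,k,3,r)$-graph because $\alpha_2(\Gamma_0)=r+|J|\le k-1$.

\medskip
\noindent\emph{Case 3: $n\ge4k^2$.}
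We have $r=\alpha_1<\alpha_2<\dots<\alpha_s\le k-1$. Choose $i\in\{1,\dots,s-1\}$ minimizing $b=\alpha_{i+1}-\alpha_i$. Then
\[
1\le b\le b^*:=\left\lfloor\frac{k-1-r}{s-1}\right\rfloor<r.
\]
Apply Lemma \ref{rows} with this $i$, so that $|J|\le b$ and $|W|<k$.

Suppose first that $b<b^*$. Then $\Gamma_0=(r-b-1)K_1+\cTr{n-r+b+1}{b+1}$ is an $(n,k,t,r)$-graph with at most $n^2/(2(b+1))$ edges. Use the parts $W$ and $V_v$ for $v\in J$. By Lemma \ref{rows}\,(c) and convexity,
\[
e(G)-\text{cost}\ge\sum_{v\in J}\frac{|V_v|^2}2-\binom{|W|}2\ge\frac{(n-k)^2}{2b}-\frac{k^2}2.
\]
Since $b+1\le k$ and $n\ge4k^2$, we have
\[
\frac{n^2}{b}-\frac{n^2}{b+1}\ge\frac{4nk}b\ge\frac{2nk}b+k^2,
\]
and \eqref{goal} follows.

Now suppose that $b=b^*$, and put $z=|W|-ib$. The choice of $i$ gives $|W|\ge r+(i-1)b$ and $|W|+(s-i)b\le k-1$. Hence
\[
r-b\le z\le k-1-sb\le r-b+s-2,
\]
where the last step uses $b=b^*$. So $\Gamma_0=\cTr z{r-b}+\cTr{n-z}b$ is an $(n,k,t,r)$-graph. As $n-z=|H|+ib$,
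\begin{equation}\label{target}
e(\Gamma_0)=\tau(z,r-b)+b\binom i2+i|H|+\tau(|H|,b).
\end{equation}
Let the number of tight vertices be $b-d$. Take as parts the sets $V_v\cup Q_v$ for tight $v$ and $V_v$ for loose $v$. These at most $b$ parts cost $\sum_v\eb(V_v)$. They leave a set $Z\subseteq W$ of size $z+id$, which we must split into at most $r-b$ parts.

If $d=0$, then $J$ is an independent set of size $b$ with no neighbors in $Z$, so $\alpha(G[Z])\le r-b$. Theorem \ref{furedi} splits $Z$ at cost at most $e(Z)-\tau(z,r-b)$. Since $e(W)\ge e(Z)+b\binom i2$, Lemma \ref{rows}\,(c) and \eqref{target} give \eqref{goal}.

If $d\ge1$, split $Z$ into $r-b-1$ singletons and one set of size
\[
y=(z-r+b+1)+id\le2(s-1)d,
\]
at cost at most $\binom y2$. Enlarging each loose $V_v$ by one element and adding $b-|J|$ singletons gives $b$ sets of total size $|H|+d$. Therefore
\[
\sum_{v\in J}\binom{|V_v|}2+\sum_{v\text{ loose}}|V_v|\ge\tau(|H|+d,b)\ge\tau(|H|,b)+d\left\lfloor\frac{|H|}b\right\rfloor.
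\]
Also $e(W)\ge(b-d)\binom i2$, and
\[
\tau(z,r-b)+d\binom i2\le\binom{z-r+b+1}2+d\binom i2\le\binom y2.
\]
Combining these with Lemma \ref{rows}\,(c) and \eqref{target}, and using $d\le b$, we obtain
\[
e(G)-\text{cost}-e(\Gamma_0)\ge d\left\lfloor\frac{|H|}b\right\rfloor-2\binom y2
\ge d\left(\left\lfloor\frac{|H|}b\right\rfloor-4(s-1)^2b\right).
\]
This is nonnegative, because $|H|\ge n-k\ge4(k-1)^2\ge4(s-1)^2b^2$.
\end{proof}

\section{Future Directions}

The best constant in Question \ref{question} remains open only when $t\ge4$ and $2t-1\le k<n<4k^2$. We expect no change in this range.

\begin{conjecture}
Theorem \ref{exact} holds for all $n\ge k\ge t$.
\end{conjecture}

The difficulty lies in the loose vertices of Lemma \ref{rows}. A loose set $V_v$ comes with $|V_v|$ spare edges. These pay for attaching one arbitrary vertex of $W$, which is all that $t=3$ requires. In general up to $t-2$ vertices must be attached, and the nonedges among them must be paid for as well.

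We have not tried to optimize the constants in Theorem \ref{mainthm}\,(b). Disjoint copies of $C_5$ show that the following would be best possible.

\begin{question}
Does every graph $G$ admit a copy $\Gamma$ of $G^*$ on $V(G)$ with $|\Gamma\setminus G|\le e(G)-e(G^*)$?
\end{question}

A positive answer would prove the conjecture above, and would replace $21q$ and $22q$ in Theorem \ref{stability}\,(b) by $q$ and $2q$.

\begin{thebibliography}{9}

\bibitem{ACN}
N.~Ailon, M.~Charikar and A.~Newman,
Aggregating inconsistent information: ranking and clustering,
\emph{J. ACM} 55(5) (2008), Article 23.

\bibitem{BB}
S.~Baumann and J.~Briggs,
A proof of the $(n,k,t)$-conjectures,
\emph{Electron. J. Combin.} 32(1) (2025), P1.22. arXiv:2210.08370.

\bibitem{BP}
L.~Bodn\'ar and O.~Pikhurko,
On problems of Erd\H{o}s and Baumann--Briggs on minimising the density of $s$-cliques in graphs with forbidden subgraphs,
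arXiv:2602.17412 (2026).

\bibitem{Furedi}
Z.~F\"uredi,
A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity,
\emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{HJM}
D.~Hoffman, P.~Johnson and J.~McDonald,
Minimum $(n,k,t)$ clique graphs,
\emph{Congr. Numer.} (2015).

\bibitem{NJHM}
M.~Noble, P.~Johnson, D.~Hoffman and J.~McDonald,
Application of an extremal result of Erd\H{o}s and Gallai to the $(n,k,t)$ problem,
\emph{Theory Appl. Graphs} 4(2) (2017), Article 1.

\end{thebibliography}

\end{document}
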